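\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dE{{\mathbb E}} \def\dU{{\mathbb U}} \def\dZ{{\mathbb Z}}
\def\cA{{\mathcal A}} \def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A tight one-way to hiding theorem]
{A tight one-way to hiding theorem for quantum oracle algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum algorithms which distinguish two oracles with advantage $\eps$ in
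$d$ rounds of queries are converted into extractors, which use both oracles
to find a point where they differ. It is shown that one forward and one
backward run of the algorithm give an extractor whose success probability
$p$ satisfies
\[
 \eps\le\Big(1+\frac12+\dots+\frac1d\Big)\,p .
\]
The best factor previously known was of order $\sqrt d$. The logarithm is
unavoidable: for black-box extractors which execute each step of the
algorithm at most $k\ge2$ times, the optimal factor has order
$1+k^{-2}\ln d$. If different steps may be executed in superposition, then
$\eps\le100\,p$ is achieved with $O(d)$ rounds of queries.

In particular, a position where a $0$-input and a $1$-input of a Boolean
function $f$ differ can be found with $O(\mathsf Q(f))$ quantum queries.
This proves a conjecture of Cornelissen, Mande, and Patro.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be two functions on a finite set $X$, and let
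\[
 S=\{\,x\in X:\,G(x)\ne H(x)\,\}.
\]
A quantum algorithm $\cA$ which is given one of these functions as an
oracle, queries it in $d$ rounds, and outputs a bit is called a
\emph{distinguisher} of depth $d$. Its \emph{advantage} is
\[
 \eps=\big|\Pr[\cA^H=1]-\Pr[\cA^G=1]\big|.
\]
An \emph{extractor} uses $\cA$ as a subroutine and tries to output an
element of $S$. An estimate for $\eps$ in terms of the success probability
$p$ of an extractor is known as a \emph{one-way to hiding theorem}. Such
estimates are a basic tool in the quantum random oracle model \cite{BDF},
where they enter directly into the security bounds for key encapsulation
mechanisms; see e.g.\ \cite{HHK}, \cite{BHH}, \cite{KSS}. A classical
algorithm cannot tell $G$ from $H$ without querying $S$, so that inspection
of its queries gives $\eps\le p$. The subject of this paper is the extent
to which this inequality survives when the queries are quantum.

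The first result of this type is due to D.~Unruh \cite{U}. In the form
given to it by A.~Ambainis, M.~Hamburg, and D.~Unruh \cite{AHU}, the
extractor measures a randomly chosen round, and
\begin{equation}\label{old1}
 \eps\le 2d\sqrt p .
\end{equation}
If membership in $S$ can be tested, then $d$ may be replaced by
$\sqrt{d+1}$, see \cite{AHU}. N.~Bindel et al.\ \cite{BHH} introduced
\emph{double-sided} extractors, which have access to both $G$ and $H$, and
proved
\begin{equation}\label{old2}
 \eps\le2\sqrt p
\end{equation}
in the case where $S$ is a single point. The square root in \eqref{old1}
and \eqref{old2} halves the number of bits of security which can be
proved. It is inherent in a natural class of reductions which do not rewind
the distinguisher, cf.\ \cite{JZM}.

The square root was removed by V.~Kuchta et al.\ \cite{KSS}. Their
double-sided extractor runs $\cA$ forward and backward a bounded number of
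times and satisfies
\begin{equation}\label{loss}
 \eps\le Lp
\end{equation}
with the \emph{loss} $L=4d$. They asked whether this loss can be lowered.
J.~Ge, H.~Liao, and R.~Xue \cite{GLX} lowered it to $O(\sqrt d)$, and this
appears to be the best bound known for a bounded number of runs. Loss can
also be traded for time by amplitude amplification. In this way
J.~Bartusek and J.~Januzelli \cite[Section 6]{BJ} recently obtained an
advantage-tight theorem at the price of a polynomially larger running
time. Amplification of the extractor in \cite{GLX} gives a constant loss
with about $d^{1/4}$ runs. Thus all of these results pay a power of $d$,
either in the loss or in the time.

Here the true dependence on $d$ is determined for double-sided extractors
and arbitrary sets $S$. It will be shown in Theorem \ref{thmA} that
\eqref{loss} holds with
\begin{equation}\label{harm}
 L=L_d:=1+\frac12+\dots+\frac1d\le1+\ln d
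\end{equation}
for an extractor which runs $\cA$ once forward and once backward. This
extractor answers the queries with a convex combination of the two oracles
and observes the resulting loss of norm. Theorems \ref{thmAk} and
\ref{thmC} show that the smallest loss of a black-box extractor which
executes each step of $\cA$ at most $k\ge2$ times has order
\begin{equation}\label{order}
 1+\frac{\ln d}{k^2}.
\end{equation}
The obstruction behind \eqref{order} disappears when the number of the step
being executed is kept in a quantum register. For such extractors Theorem
\ref{thmB} gives $L=100$ with at most $220d$ rounds of queries. The
extractors in Theorems \ref{thmA} and \ref{thmB} need only one copy of the
initial state of $\cA$, so that quantum auxiliary input is allowed.

A closely related question has been studied in query complexity. Let $f$
be a Boolean function with bounded-error quantum query complexity
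$\mathsf Q(f)$. A.~Cornelissen, N.S.~Mande, and S.~Patro \cite{CMP} denote
by $\mathsf{QS}^{\rm ind}_{\rm str}(f)$ the number of quantum queries to
$x\in f^{-1}(0)$ and $y\in f^{-1}(1)$ needed to find an index $j$ with
$x_j\ne y_j$. Building on \cite{BK}, they proved the upper bound
$O(\mathsf Q(f)^{3/2})$ and conjectured, for total $f$, that
\begin{equation}\label{conj}
 \mathsf{QS}^{\rm ind}_{\rm str}(f)=O(\mathsf Q(f)).
\end{equation}
Theorem \ref{thmB} implies \eqref{conj} for all total and partial
functions. This consequence and an application to key encapsulation are
given in Section \ref{s6}.

Several known devices are used in the proofs. The idea of running $\cA$,
applying its final test coherently, and running it backward comes from
\cite{KSS}. Convex combinations of unitary operators are implemented as in
\cite{CW}. Damping was applied to Grover's search by A.~Mizel \cite{M}, and
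an interpolation parameter is guessed on a logarithmic scale in the quantum
walk search of \cite{AGJK}. Section \ref{s4} uses Feynman's clock \cite{F},
Szegedy's product of two reflections \cite{Sz}, and the method of
S.~Boixo, E.~Knill, and R.D.~Somma \cite{BKS} for following a path of
eigenspaces by evolutions of random duration.

\section{Some preliminaries}\label{s2}

All Hilbert spaces below are finite-dimensional, and the inner product is
written $(\cdot,\cdot)$. Let $G,H:X\to\{0,1\}^l$. The space $\sH$ is the
tensor product of $w$ argument registers, $w$ answer registers, and a work
space; the number $w$ is the \emph{width}. The operator $O_0$ in $\sH$ is
defined by
\[
 O_0\ket{x_1,y_1,\dots,x_w,y_w}
 =\ket{x_1,y_1\oplus G(x_1),\dots,x_w,y_w\oplus G(x_w)},
\]
and $O_1$ is defined in the same way by means of $H$. One application of
$O_0$ or $O_1$ is called a \emph{round}. A controlled application also
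costs one round, since the answer registers can be temporarily exchanged
with registers in the uniform superposition, on which the oracles act
trivially. Arbitrary controlled one-qubit gates are assumed to be
available.

\begin{definition}\label{defdist}
A \emph{distinguisher of depth} $d\ge1$ consists of a unit vector
$\psi\in\sH$ and unitary operators $U_0,\dots,U_d$ in $\sH$, its
\emph{steps}. With
\[
 A_b=U_dO_bU_{d-1}\cdots U_1O_bU_0,\qquad b=0,1,
\]
its \emph{advantage} is
$\eps=\big|\,\|\Pi A_1\psi\|^2-\|\Pi A_0\psi\|^2\big|$, where $\Pi$ is the
projection onto the accepting value of a fixed output qubit.
\end{definition}

As usual, intermediate measurements are deferred to the end. The vector
$\psi$ and the steps may depend on $G$ and $H$ in any way; this accounts
for auxiliary input.

\begin{definition}\label{defext}
An \emph{extractor} is a quantum algorithm which receives one copy of
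$\psi$, uses rounds of both oracles, and calls the steps as described
below. Its other operations are independent of $G$, $H$, $\psi$, and the
steps. The probability that it outputs an element of $S$ is denoted by
$p$. An extractor is called:
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item \emph{$k$-fold}, if each call is to $U_t$ or $U_t^*$, possibly
controlled, where the index $t$ is classical and may depend on earlier
measurements, and if its classical control permits at most $k$ calls with
any given index;
\item \emph{clocked}, if the calls are to
$\dU=\sum_{t=0}^d\kb tt\otimes U_t$ and $\dU^*$, possibly controlled.
\end{enumerate}
It has \emph{loss} $L$ if $\eps\le Lp$ for all $G$, $H$, and all
distinguishers of the given depth acting in $\sH$.
\end{definition}

In cryptography $G$, $H$, and the auxiliary input are drawn from a joint
distribution. Since \eqref{loss} is linear in $\eps$ and $p$, it carries
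over to that setting by averaging.

The operators $O_0$ and $O_1$ are commuting self-adjoint involutions.
Therefore
\begin{equation}\label{defP}
 P=\tfrac12(I-O_0O_1)
\end{equation}
is an orthogonal projection which commutes with both of them, and
$O_1=O_0(I-2P)$. The following procedure, which costs two rounds, will be
called the \emph{read-out}: measure the argument registers, evaluate $G$
and $H$ at the outcomes, and output an outcome at which the values differ,
if there is one.

\begin{proposition}\label{readout}
The read-out, applied to a unit vector $\eta$, produces an element of $S$
with probability at least $\|P\eta\|^2$.
\end{proposition}

\begin{proof}
Let $P_S$ be the projection onto the span of the basis vectors with
$x_j\in S$ for some $j$. The read-out succeeds with probability
$\|P_S\eta\|^2$. On $\ker P_S$ the operators $O_0$ and $O_1$ coincide.
Hence $\ker P_S\subset\ker P$, i.e., $P\le P_S$.
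\end{proof}

To each distinguisher one can associate the self-adjoint involutions
\begin{equation}\label{defW}
 W_b=A_b^*(2\Pi-I)A_b=V_{2d}O_bV_{2d-1}\cdots V_1O_bV_0,\qquad b=0,1,
\end{equation}
where $V_t=U_t$ and $V_{2d-t}=U_t^*$ for $0\le t<d$, while
$V_d=U_d^*(2\Pi-I)U_d$. Observe that $V_t^*=V_{2d-t}$ for all $t$, and that
\begin{equation}\label{advW}
 2\eps=\big|((W_1-W_0)\psi,\psi)\big|.
\end{equation}

\section{Extraction by a single rewinding}\label{s3}

For $0\le s\le1$ define the self-adjoint contraction
\[
 O_s=(1-s)O_0+sO_1 .
\]
It is implemented as follows. A qubit is prepared in the state
$u=\sqrt{1-s}\,\ket0+\sqrt s\,\ket1$, and $O_b$ is applied when this qubit
has the value $b$. With $u^\perp=\sqrt s\,\ket0-\sqrt{1-s}\,\ket1$ the
result is
\begin{equation}\label{damp}
 u\otimes\eta\ \mapsto\
 u\otimes O_s\eta+2\sqrt{s(1-s)}\;u^\perp\otimes PO_0\eta .
\end{equation}
The qubit is then measured in the basis $u,u^\perp$.

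Let $\mathcal E_s$ be the extractor which executes the product
\eqref{defW} on $\psi$, with each oracle replaced by this procedure. At
the first outcome $u^\perp$ it stops and performs the read-out; if that
outcome never occurs, it fails. This extractor is $2$-fold and uses at
most $4d+2$ rounds. Its success probability is denoted by $p(s)$. Let
$W_s$ be the product \eqref{defW} with $O_s$ in place of $O_b$, and put
\[
 g(s)=(W_s\psi,\psi).
\]
Then $g$ is a polynomial of degree at most $2d$ and $2\eps=|g(1)-g(0)|$.

\begin{lemma}\label{deriv}
For $0<s<1$ one has
\[
 |g'(s)|\le\frac{p(s)}{2s(1-s)} .
\]
\end{lemma}

\begin{proof}
Let $\psi_1=V_0\psi$ and $\psi_{t+1}=V_tO_s\psi_t$, $1\le t<2d$. Thus
$\psi_t$ is the unnormalized state before the $t$-th query, provided that
$u^\perp$ has not yet occurred. By \eqref{damp} the outcome $u^\perp$
leaves a vector in $\ran P$, on which the read-out is certain to succeed.
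Hence
\begin{equation}\label{ps}
 p(s)=4s(1-s)\sum_{t=1}^{2d}\|P\psi_t\|^2 .
\end{equation}
The part of $W_s$ to the left of the $t$-th query is
$V_{2d}O_s\cdots O_sV_t$. Since $V_r^*=V_{2d-r}$, its adjoint maps $\psi$
to $\psi_{2d+1-t}$. Moreover, $O_1-O_0=-2PO_0P$. The product rule gives
\[
 g'(s)=-2\sum_{t=1}^{2d}(O_0P\psi_t,P\psi_{2d+1-t}),
\]
so that $|g'(s)|\le2\sum_t\|P\psi_t\|^2$ by the Cauchy--Schwarz inequality.
Now apply \eqref{ps}.
\end{proof}

The weight in Lemma \ref{deriv} is not integrable on $[0,1]$. However, $g'$
is a polynomial, so that its integral can be computed from interior
values. Let $\cL_n$ be the Legendre polynomials, normalized by
$\cL_n(1)=1$, and let $s_1,\dots,s_d\in(0,1)$ be the zeros of
$\cL_d(2s-1)$. The Gauss quadrature formula (see \cite[Section 3.4]{Szo})
provides weights $\lambda_j>0$ such that
\begin{equation}\label{gauss}
 \int_0^1v(s)\,ds=\sum_{j=1}^d\lambda_jv(s_j)
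\end{equation}
for all polynomials $v$ of degree at most $2d-1$. The nodes and the weights
are symmetric under $s\mapsto1-s$.

\begin{lemma}\label{weights}
With $L_d$ as in \eqref{harm},
\[
 \sum_{j=1}^d\frac{\lambda_j}{4s_j(1-s_j)}=L_d .
\]
\end{lemma}

\begin{proof}
By symmetry the sum equals $\frac12\sum_j\lambda_j/(1-s_j)$. An application
of \eqref{gauss} to $v(s)=(1-\cL_d(2s-1))/(1-s)$ shows that
\[
 \sum_{j=1}^d\frac{\lambda_j}{1-s_j}
 =\int_{-1}^1\frac{1-\cL_d(x)}{1-x}\,dx
 =\sum_{n=1}^d\int_{-1}^1\frac{\cL_{n-1}(x)-\cL_n(x)}{1-x}\,dx .
\]
By the Christoffel--Darboux formula the $n$-th integrand is
$n^{-1}\sum_{r<n}(2r+1)\cL_r(x)$. By orthogonality its integral is $2/n$.
\end{proof}

\begin{theorem}\label{thmA}
There is a $2$-fold extractor which uses at most $4d+2$ rounds and
satisfies
\[
 \eps\le L_d\,p
\]
for all $G$, $H$, and all distinguishers of depth $d$.
\end{theorem}

\begin{proof}
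Choose $j$ with probability $\lambda_j/(4L_ds_j(1-s_j))$, which is possible
by Lemma \ref{weights}, and run $\mathcal E_{s_j}$. It follows from
\eqref{gauss} and Lemma \ref{deriv} that
\[
 \eps=\frac12\Big|\sum_{j=1}^d\lambda_jg'(s_j)\Big|
 \le\sum_{j=1}^d\frac{\lambda_j\,p(s_j)}{4s_j(1-s_j)}=L_d\,p. \qedhere
\]
\end{proof}

\begin{remark}\label{elem}
The computation of the nodes can be avoided at a small cost. Expansion in
Legendre polynomials gives $\max_{[0,1]}|g'|\le4d^2\int_0^1|g'|$. Hence,
with $\tau=1/(32d^2)$, the interval $[\tau,1-\tau]$ carries at least three
quarters of $\int_0^1|g'|$. Choose $s$ in this interval so that
$\ln(s/(1-s))$ is uniformly distributed. Then Lemma \ref{deriv} gives the
loss $\frac23\ln(32d^2)$.
\end{remark}

If more runs are allowed, Theorem \ref{thmA} can be combined with amplitude
amplification. For this purpose the initial vector has to be known. This is
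no restriction for classical auxiliary input, which can be included in
$U_0$.

\begin{theorem}\label{thmAk}
Let $k\ge2$. For distinguishers with a fixed initial vector $\psi$ there
is a $k$-fold extractor which uses $O(kd)$ rounds and has loss
$\max\{4,\,125L_d/k^2\}$.
\end{theorem}

\begin{proof}
Let the extractor of Theorem \ref{thmA} discard its output with probability
$1/2$. Its success probability is then $\sin^2\vartheta\ge\eps/(2L_d)$ with
$0\le\vartheta\le\pi/4$. Write it as a unitary circuit which calls each
step twice and flags success. After $j$ iterations of amplitude
amplification \cite{BHMT} the circuit and its inverse have been used $2j+1$
times, and the success probability is $\sin^2((2j+1)\vartheta)$. Choose $j$
uniformly from $\{0,\dots,M-1\}$, where
$M=\lfloor(k+2)/4\rfloor\ge k/5$. The resulting extractor is $k$-fold and,
for $\vartheta>0$,
\[
 p=\frac1M\sum_{j=0}^{M-1}\sin^2((2j+1)\vartheta)
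  =\frac12-\frac{\sin4M\vartheta}{4M\sin2\vartheta}.
\]
If $M\sin2\vartheta\ge1$, then $p\ge1/4\ge\eps/4$. Otherwise
$M\vartheta<\pi/4$, all the angles in the sum are less than $\pi/2$, and
$p\ge4M^2\vartheta^2/\pi^2\ge k^2\eps/(125L_d)$.
\end{proof}

\section{Clocked extraction with constant loss}\label{s4}

The logarithm in Theorem \ref{thmA} is the price of guessing $s$. In this
section no such guess is made. Instead, the history of the computation is
shown to have a large component in a certain subspace, and this subspace is
moved in stages onto $\ran P$.

Put $n=2d$ and $m=4d$, and define unitary operators $B_t$, $t\ge1$, by
\[
 B_1=V_0,\qquad B_{t+1}=V_tO_0B_t\quad(1\le t<n),\qquad B_{t+n}=B_tW_0 .
\]
Since $W_0^2=I$, this sequence has period $m$. Since $W_0=V_nO_0B_n$ and
$V_0V_n=I$, one has $B_{t+1}=\widetilde V_tO_0B_t$ for all $t$. Here
$\widetilde V_t$ has period $n$, equals $V_t$ for $1\le t<n$, and equals
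$I$ for $t=n$. In the space $\sK=\dC^m\otimes\sH$, with $t\in\dZ_m$,
introduce
\begin{equation}\label{defZ}
 Z=\sum_t\kb{t+1}t\otimes\widetilde V_tO_0,\qquad
 \xi=\frac1{\sqrt m}\sum_t\ket t\otimes B_t\psi .
\end{equation}
The operator $Z$ is unitary and $Z\xi=\xi$. A clocked extractor can apply
$Z$ or $Z^*$, also under control, with one round and two calls. It can
prepare $\xi$ from $\psi$ with fewer than $m$ rounds: it creates the
uniform superposition of $t=1,\dots,m$, applies $V_0$, and then, for
$r=1,\dots,m-1$, applies $\widetilde V_rO_0$ on the condition $r<t$. From
now on $I\otimes P$ is also denoted by $P$, and $F=I-P$.

The first lemma says that the advantage is small whenever $\xi$ is close to
a slowly varying vector in $\ker P$. It is essential that the estimate is
quadratic.

\begin{lemma}\label{path}
Let $f\in\sK$ satisfy $Pf=0$ and let $h=\xi-f$. Then
\[
 \eps\le\tfrac18\big(3\|h\|+\tfrac52\,m\,\|(I-Z)h\|\big)^2 .
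\]
\end{lemma}

\begin{proof}
Write $f=m^{-1/2}\sum_t\ket t\otimes B_tf_t$, and put $P_t=B_t^*PB_t$ and
$h_t=\psi-f_t$. Then $P_tf_t=0$ and
\[
 \|h\|^2=\frac1m\sum_t\|h_t\|^2,\qquad
 \|(I-Z)h\|^2=\frac1m\sum_t\|f_{t+1}-f_t\|^2 .
\]
Some $h_t$ has norm at most $\|h\|$. Hence the length
$v=\sum_t\|f_{t+1}-f_t\|$ of the closed polygon with vertices $f_t$
satisfies
\begin{equation}\label{var}
 v\le m\|(I-Z)h\|,\qquad \max_t\|h_t\|\le\|h\|+v/2 .
\end{equation}

Let $b_0=\psi$ and $b_t=(I-2P_t)b_{t-1}$, $1\le t\le n$. The identity
$O_1B_t=O_0B_t(I-2P_t)$ shows that $W_1\psi=W_0b_n$. Thus, by \eqref{advW},
\[
 2\eps=|(b_n-\psi,a)|,\qquad a:=W_0\psi .
\]
The reflection $I-2P_t$ fixes $f_t$, so that
$\|b_t-f_t\|=\|b_{t-1}-f_t\|$. By induction,
$\|b_t-f_t\|\le\|h_1\|+\sum_{r=1}^{t-1}\|f_{r+1}-f_r\|$. Passing from $f_t$
to $\psi$ through $f_{t+1},\dots,f_n$ one obtains
\[
 \|b_t-\psi\|\le\ell_1:=\|h_1\|+\|h_n\|+\sum_{r=1}^{n-1}\|f_{r+1}-f_r\|,
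 \qquad 1\le t\le n .
\]

Next put $g_t=W_0f_{t+n}$. As $P_{t+n}=W_0P_tW_0$, one has $P_tg_t=0$,
whereas $b_t-b_{t-1}\in\ran P_t$. Summation by parts therefore gives
\[
\begin{split}
 (b_n-\psi,a)&=\sum_{t=1}^n(b_t-b_{t-1},a-g_t)\\
 &=(b_n-\psi,a-g_n)+\sum_{t=1}^{n-1}(b_t-\psi,g_{t+1}-g_t).
\end{split}
\]
Consequently $2\eps\le\ell_1\ell_2$, where
$\ell_2=\|h_m\|+\sum_{r=n+1}^{m-1}\|f_{r+1}-f_r\|$. By \eqref{var},
$\ell_1+\ell_2\le3\|h\|+\frac52v$. The assertion follows from
$4\ell_1\ell_2\le(\ell_1+\ell_2)^2$.
\end{proof}

Let $Z_\pm=\frac12(I\pm Z)$. These are commuting normal operators with
\begin{equation}\label{Zpm}
 Z_+^*Z_++Z_-^*Z_-=I,\qquad Z_+^*Z_-+Z_-^*Z_+=0 .
\end{equation}
For $0<\theta\le\pi/4$ define $D_\theta=\sin\theta\,Z_++\cos\theta\,Z_-$.
It follows from \eqref{Zpm} that
\begin{equation}\label{DD}
 D_\theta^*D_\theta=D_\theta D_\theta^*
 =\sin^2\theta\,I+\cos2\theta\,Z_-^*Z_- .
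\end{equation}
In particular, $D_\theta$ is an invertible contraction. Moreover,
$D_\theta\xi=D_\theta^*\xi=\sin\theta\,\xi$. Introduce the subspaces
\[
 \sN_\theta=\ker(FD_\theta)=D_\theta^{-1}\ran P ,
\]
and let $E_\theta$ be the orthogonal projection onto $\sN_\theta$. These
are defect subspaces of the isometry obtained by restricting $Z^*$ to
$\ker P$. Since $D_{\pi/4}=I/\sqrt2$, one has $E_{\pi/4}=P$.

\begin{proposition}\label{overlap}
If $\theta=\pi/(16d)$, then $\eps\le4\|E_\theta\xi\|^2$.
\end{proposition}

\begin{proof}
The orthogonal complement of $\sN_\theta$ is $D_\theta^*\ker P$. Hence
$\sin\theta\,(I-E_\theta)\xi=D_\theta^*f$ for some $f\in\ker P$. With
$h=\xi-f$ this means that $\sin\theta\,E_\theta\xi=D_\theta^*h$, and
\eqref{DD} yields
\[
 \|E_\theta\xi\|^2=\|h\|^2+\frac{\cos2\theta}{4\sin^2\theta}\,\|(I-Z)h\|^2 .
\]
By Lemma \ref{path} and the Cauchy--Schwarz inequality,
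\[
 \eps\le\frac18\Big(9+\frac{25m^2\sin^2\theta}{\cos2\theta}\Big)
 \|E_\theta\xi\|^2 .
\]
Here $m\sin\theta\le\pi/4$ and $\cos2\theta\ge\cos(\pi/8)$, so that the
expression in parentheses is less than $26$.
\end{proof}

The rate at which $\sN_\theta$ turns can be estimated without any
information about $Z$ or $P$.

\begin{lemma}\label{angle}
Let $0<\theta\le\theta'\le\pi/4$ and $\rho=\tan\theta'/\tan\theta$. Then
\[
 \|E_{\theta'}\eta\|\ge\exp\big(-\tfrac18\ln^2\rho\big)\|\eta\|,
 \qquad\eta\in\sN_\theta .
\]
\end{lemma}

\begin{proof}
Put $\mu=\tan\theta$ and $\mu'=\tan\theta'$. The vector
\[
 \eta'=\frac{2\mu'}{\mu+\mu'}\,(\mu'Z_++Z_-)^{-1}(\mu Z_++Z_-)\eta
\]
belongs to $\sN_{\theta'}$, and a direct computation gives
\[
 \eta-\eta'=\frac{\rho-1}{\rho+1}\,(\mu'Z_++Z_-)^{-1}(\mu'Z_+-Z_-)\eta .
\]
By \eqref{Zpm} the operator $(\mu'Z_++Z_-)^{-1}(\mu'Z_+-Z_-)$ is unitary.
Hence the distance from $\eta$ to $\sN_{\theta'}$ is at most
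$\frac{\rho-1}{\rho+1}\|\eta\|$, and
\[
 \|E_{\theta'}\eta\|\ge\frac{2\sqrt\rho}{\rho+1}\,\|\eta\|
 =\frac{\|\eta\|}{\cosh(\frac12\ln\rho)} .
\]
Finally, $\cosh x\le\exp(x^2/2)$.
\end{proof}

It remains to approximate the projections $E_\theta$. Let
$T_\theta=FD_\theta$ and $\Theta_\theta=\arcsin(T_\theta^*T_\theta)^{1/2}$.
By \eqref{DD}, $T_\theta T_\theta^*\ge\sin^2\theta\,F$, and
$\ran T_\theta=\ran F$. Therefore the spectrum of $\Theta_\theta$ is
contained in $\{0\}\cup[\theta,\pi/2]$, and $\ker\Theta_\theta=\sN_\theta$.
The next lemma is the standard calculation with two reflections, cf.\
\cite{Sz}.

\begin{lemma}\label{cheb}
There is a unitary operator $R_\theta$ in $\dC^2\otimes\sK$, which a
clocked extractor can apply with four rounds and four calls, such that the
compression of $R_\theta^j$ to $\ket0\otimes\sK$ equals
$\cos(2j\Theta_\theta)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
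Let $Y$ be the controlled operator $Z$, conjugated by a Hadamard gate on
the control qubit. Then
$Y(\ket0\otimes\eta)=\ket0\otimes Z_+\eta+\ket1\otimes Z_-\eta$. With
$u=\sin\theta\,\ket0+\cos\theta\,\ket1$ put
\[
 J_0=(2\kb00-I)\otimes I,\qquad
 J_1=Y^*(I-2\kb uu\otimes F)Y,\qquad R_\theta=J_0J_1 .
\]
Since $I-2F=-O_0O_1$, the middle factor of $J_1$ costs two rounds. Each of
$Y$ and $Y^*$ costs one round and two calls.

The operators $J_0$ and $J_1$ are self-adjoint involutions, and the
compression of $J_1$ to $\ket0\otimes\sK$ is
$I-2T_\theta^*T_\theta=\cos2\Theta_\theta$. The operator
$C=\frac12(R_\theta+R_\theta^{-1})$ commutes with $J_0$, and its
restriction to $\ket0\otimes\sK$ is $\cos2\Theta_\theta$. As
$J_0R_\theta^jJ_0=R_\theta^{-j}$, the operators $R_\theta^j$ and
$\frac12(R_\theta^j+R_\theta^{-j})$ have the same compression. The latter
operator is the $j$-th Chebyshev polynomial of $C$.
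\end{proof}

A \emph{stage} with parameters $(\theta,N)$ is the following operation.
Draw $j_1$ and $j_2$ independently and uniformly from $\{0,\dots,N-1\}$,
apply $R_\theta^{|j_1-j_2|}$ to $\ket0\otimes\eta$, measure the first
qubit, and abort unless the outcome is $0$. A stage thus applies a random
contraction to $\eta$. The mean of this contraction is
\[
 Q_{\theta,N}=\dE\cos\big(2(j_1-j_2)\Theta_\theta\big)=\Phi_N(\Theta_\theta),
 \qquad \Phi_N(x)=\Big(\frac{\sin Nx}{N\sin x}\Big)^2,
\]
where $\Phi_N(0)=1$.

\begin{lemma}\label{filter}
One has $\|Q_{\theta,N}-E_\theta\|\le(N\sin\theta)^{-2}$. If, in addition,
$N\theta$ is a multiple of $\pi$, then
\begin{equation}\label{relative}
 \|(Q_{\theta,N}-E_\theta)\xi\|\le(N\sin\theta)^{-3/2}\,\|E_\theta\xi\| .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the location of the spectrum of
$\Theta_\theta$. Let $\nu$ be the spectral measure of $\Theta_\theta$ with
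respect to $\xi$. It is a probability measure with
$\nu(\{0\})=\|E_\theta\xi\|^2$, and
$\int\sin^2x\,d\nu=\|T_\theta\xi\|^2\le\sin^2\theta$. Therefore
\begin{equation}\label{moment}
 \int_{[\theta,\pi/2]}(\sin^2x-\sin^2\theta)\,d\nu(x)
 \le\sin^2\theta\,\|E_\theta\xi\|^2 .
\end{equation}
Let $\theta\le x\le\pi/2$. Since $N\theta\in\pi\dZ$ and $\theta\le\pi/4$,
\begin{gather*}
 \sin^4Nx\le|\sin N(x-\theta)|\le N\sin(x-\theta),\\
 \sin^2x-\sin^2\theta=\sin(x-\theta)\sin(x+\theta)
 \ge\sin(x-\theta)\sin\theta .
\end{gather*}
These inequalities imply that
$\Phi_N(x)^2\le(\sin^2x-\sin^2\theta)/(N^3\sin^5\theta)$. Integration over
$[\theta,\pi/2]$ and \eqref{moment} give \eqref{relative}.
\end{proof}

The error in \eqref{relative} is proportional to $\|E_\theta\xi\|$. This is
what makes the following theorem valid for arbitrarily small $\eps$.

\begin{theorem}\label{thmB}
There is a clocked extractor which uses at most $220d$ rounds and $O(d)$
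calls, and satisfies
\[
 \eps\le100\,p
\]
for all $G$, $H$, and all distinguishers of depth $d$.
\end{theorem}

\begin{proof}
Let $\theta_1=\pi/(16d)$, and define $\theta_r\in(0,\pi/4]$ and $N_r$ by
\[
 \tan\theta_r=\min\{1,\,r^3\tan\theta_1\},\qquad
 N_r=\lceil32d/r^2\rceil,\qquad r\ge1 .
\]
Let $K$ be the first index with $\theta_K=\pi/4$. The extractor prepares
$\xi$, performs the stages $(\theta_r,N_r)$ for $r=1,\dots,K-1$, and ends
with the read-out. Since $\sum_r(N_r-1)\le32d\cdot\pi^2/6<53d$, the number
of rounds is at most $4d+4\cdot53d+2\le220d$. The number of calls is
$O(d)$ for the same reason.

Write $E_r=E_{\theta_r}$, $Q_r=Q_{\theta_r,N_r}$, and $\phi=\|E_1\xi\|$.
The stages are independent and $E_K=P$. Hence Proposition \ref{readout} and
the convexity of the squared norm give
\begin{equation}\label{jensen}
 p\ge\|E_KQ_{K-1}\cdots Q_1\xi\|^2 .
\end{equation}
One has $N_1\theta_1=2\pi$ and $N_1\sin\theta_1\ge32\sin(\pi/16)>6$. Thus
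\eqref{relative} shows that
\[
 \|Q_1\xi-E_1\xi\|\le6^{-3/2}\phi\le0.07\,\phi .
\]
For $2\le r<K$ one has $\sin\theta_r\ge r^3\theta_1/\sqrt2$, and so
$N_r\sin\theta_r\ge\sqrt2\,\pi r$. By Lemma \ref{filter},
\[
 \sum_{r=2}^{K-1}\|Q_r-E_r\|\le\frac1{2\pi^2}\sum_{r\ge2}\frac1{r^2}<0.04 .
\]
All the operators involved are contractions. Replace first $Q_1\xi$ by
$E_1\xi$, and then each remaining $Q_r$ by $E_r$. This yields
\begin{equation}\label{approx}
 \|E_KQ_{K-1}\cdots Q_1\xi-E_KE_{K-1}\cdots E_1\xi\|\le0.11\,\phi .
\end{equation}
Furthermore, $\tan\theta_{r+1}/\tan\theta_r\le(1+1/r)^3$ and
$\ln^2(1+1/r)\le1/(r(r+1))$. Repeated application of Lemma \ref{angle}
leads to
\[
 \|E_KE_{K-1}\cdots E_1\xi\|
 \ge\exp\Big(-\frac98\sum_{r\ge1}\frac1{r(r+1)}\Big)\phi
 =e^{-9/8}\phi\ge0.32\,\phi .
\]
Together with \eqref{jensen} and \eqref{approx} this gives
$p\ge\phi^2/25$. By Proposition \ref{overlap}, $\phi^2\ge\eps/4$, and the
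theorem is proved.
\end{proof}

\begin{remark}
The rounds in Theorem \ref{thmB} have the width $w$ of the distinguisher,
and the number of queries is $O(dw)$. The running time depends on the cost
of $\dU$. If the steps are carried out by one circuit which takes $t$ as an
input, then the extractor uses this circuit $O(d)$ times, while the
distinguisher uses it $d+1$ times. For unrelated steps a circuit for $\dU$
may be as large as the whole distinguisher. In that case Theorems
\ref{thmA} and \ref{thmAk} give the better bounds on time.
\end{remark}

\section{Minimal loss}\label{s5}

It will now be shown that the losses in Section \ref{s3} have the correct
order. The distinguishers used for this purpose leak a small amplitude into
$S$ at an unknown frequency. Parseval's identity limits the amount which a
$k$-fold extractor can collect, whereas the mean advantage is larger by a
logarithmic factor.

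\begin{theorem}\label{thmC}
Let $d\ge3$, $k\ge1$, and $q\ge1$. Assume that for every finite set $X$
there is a $k$-fold extractor with at most $q$ queries which has loss $L$
for functions $G,H:X\to\{0,1\}$ and for distinguishers of depth $d$ and
width $1$ with one work qubit. Then
\[
 L\ge\frac{2(\ln d-1)}{\pi k^2}.
\]
The conclusion remains true if the initial vector is fixed and known to the
extractor.
\end{theorem}

\begin{proof}
Let $X=\{0,1,\dots,N\}$, let $G=0$, and let $H$ be the indicator function
of a point $x\in\{1,\dots,N\}$. The Pauli matrices of the work qubit are
denoted by $\sigma_y$ and $\sigma_z$. In the tensor products below the work
qubit comes first and the argument register second. The answer qubit is
prepared in the state $(\ket0-\ket1)/\sqrt2$ and is suppressed from the
notation. In this state $O_b$ multiplies $\ket x$ by $\zeta=(-1)^b$ and
fixes the other basis vectors.

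For $\kappa>0$ and $\omega\in[0,2\pi]$ put
$\psi=2^{-1/2}(\ket0+\ket1)\otimes\ket0$ and
\[
 U_t=\exp(\kappa\Gamma_t),\qquad
 \Gamma_t=e^{i\omega(t+1)\sigma_z}\otimes\kb x0
         -e^{-i\omega(t+1)\sigma_z}\otimes\kb0x,\qquad 0\le t<d .
\]
Let $2\Pi-I=\sigma_z\otimes I$, and choose $U_d$, independently of $x$,
$\omega$, and $\kappa$, so that
\[
 U_d^*(2\Pi-I)U_d=\sigma_y\otimes\kb00+\sigma_z\otimes(I-\kb00).
\]
The parameters $x$ and $\omega$ are taken to be independent and uniformly
distributed. All implied constants below depend on $d$ and $k$ only.

First the advantage is computed. On the branch $\sigma_z=1$ the argument
register is, just before $U_d$, in the state $\alpha\ket0+\beta\ket x$ with
\[
 \alpha=1-\kappa^2\Big(\frac d2+\sum_{j=1}^{d-1}(d-j)\zeta^je^{-ij\omega}\Big)
 +O(\kappa^3).
\]
On the branch $\sigma_z=-1$ the coefficients are $\bar\alpha$ and
$\bar\beta$. Hence
\[
 (W_b\psi,\psi)={\rm Im}\,\bar\alpha^2
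 =-2\kappa^2\sum_{j=1}^{d-1}(d-j)\zeta^j\sin j\omega+O(\kappa^3),
\]
and \eqref{advW} gives
\[
 \eps=2\kappa^2\Big|\sum_{j<d,\ j\ {\rm odd}}(d-j)\sin j\omega\Big|
 +O(\kappa^3).
\]
The mean of the absolute value is at least the mean of the sum itself over
$[0,\pi]$. There are at most $d/2$ odd numbers below $d$, and the sum of
their reciprocals is at least $\frac12\ln d$. Thus
\begin{equation}\label{meanadv}
 \dE\,\eps\ge\frac{4\kappa^2}\pi\sum_{j<d,\ j\ {\rm odd}}\frac{d-j}j
 -O(\kappa^3)\ge\frac2\pi\,\kappa^2d(\ln d-1)-O(\kappa^3).
\end{equation}

Next the success probability is estimated. Write the extractor as a unitary
circuit in which the index and the direction of each call are copied to a
fresh register and never changed afterwards. The contents of these
registers form the \emph{transcript}. After adding dummy calls it may be
assumed that there are exactly $k(d+1)$ calls. Since $\|\Gamma_t\|=1$, the
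final state has the expansion
\[
 \Psi=\Psi_0+\kappa\Psi_1+O(\kappa^2).
\]
Here $\Psi_0$ is the final state for $\kappa=0$, i.e., the final state of
a search algorithm which depends on $x$ only through at most $q$ queries.
By the hybrid argument \cite{BBBV}, such an algorithm outputs $x$ with mean
probability at most $(2q+1)^2/N$.

Decompose
$\Gamma_t=e^{i\omega(t+1)}\Gamma^++e^{-i\omega(t+1)}\Gamma^-$, where
\[
 \Gamma^+=\kb00\otimes\kb x0-\kb11\otimes\kb0x,\qquad
 \Gamma^-=\kb11\otimes\kb x0-\kb00\otimes\kb0x .
\]
Then $\|\Gamma^+\eta\|^2+\|\Gamma^-\eta\|^2\le\|\eta\|^2$ for all $\eta$.
Accordingly,
\[
 \Psi_1=\sum_{t=0}^{d-1}\big(e^{i\omega(t+1)}v_t^++e^{-i\omega(t+1)}v_t^-\big),
 \qquad v_t^\pm=\sum_{j=1}^{k(d+1)}v_{t,j}^\pm .
\]
The vector $v_{t,j}^\pm$ is obtained from the computation with $\kappa=0$
by projecting onto the event that the $j$-th call has index $t$ and that
its control is on, and by inserting $\Gamma^\pm$ at this call, with a minus
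sign for an inverse call. It does not depend on $\omega$. Let $\pi_{t,j}$
be the probability, for $\kappa=0$, that the $j$-th call has index $t$.
Then
\[
 \|v_{t,j}^+\|^2+\|v_{t,j}^-\|^2\le\pi_{t,j},\qquad \sum_j\pi_{t,j}\le k .
\]
For a fixed $t$ and a fixed sign, at most $k$ of the vectors $v_{t,j}^\pm$
have a nonzero component with any given transcript. The Cauchy--Schwarz
inequality, applied to each transcript separately, shows that
\[
 \|v_t^+\|^2+\|v_t^-\|^2\le k\sum_j\pi_{t,j}\le k^2 .
\]
The frequencies $\pm1,\dots,\pm d$ are distinct, so that
$\dE\|\Psi_1\|^2\le k^2d$ by Parseval's identity. The triangle inequality
now gives
\begin{equation}\label{meanp}
 (\dE\,p)^{1/2}\le\frac{2q+1}{\sqrt N}+\kappa k\sqrt d+O(\kappa^2).
\end{equation}
Substitute \eqref{meanadv} and \eqref{meanp} into $\dE\,\eps\le L\,\dE\,p$,
let $N\to\infty$, divide by $\kappa^2$, and let $\kappa\to0$. This proves
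the estimate for $L$. Only one initial vector has been used, which proves
the last assertion.
\end{proof}

Clearly, every loss is at least $1$. Hence Theorems \ref{thmAk} and
\ref{thmC} determine the order \eqref{order} of the minimal loss for
$k\ge2$ and a fixed initial vector. For $2$-fold extractors the constant in
Theorem \ref{thmA} is asymptotically optimal within a factor $2\pi$.
Observe that Theorem \ref{thmC} concerns black-box extractors in the sense
of Definition \ref{defext}. It does not cover reductions which inspect the
code of the distinguisher or call a few selected steps very often.

The number of rounds in Theorem \ref{thmB} also has the correct order.
Indeed, for $N$ of order $d^2$ Grover's algorithm distinguishes the above
functions $G$ and $H$ with constant advantage in depth $d$ and width $1$,
by means of steps which do not depend on $x$. The bound $(2q+1)^2/N$ then
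shows that a constant loss requires $q=\Omega(d)$.

\section{Examples}\label{s6}

Two consequences are worked out here, one in query complexity and one in
cryptography.

\subsection*{Example 1}
Let $f$ be a total or partial Boolean function, and let $x\in f^{-1}(0)$
and $y\in f^{-1}(1)$. In the strong model of \cite{CMP} a query at $j$
returns $x_j$, $y_j$, and a symbol which marks the positions where they
differ. In particular, $G(j)=x_j$ and $H(j)=y_j$ can be queried separately
at constant cost. An algorithm which computes $f$ with error at most $1/3$
is a distinguisher of width $1$ and depth $\mathsf Q(f)$ with
$\eps\ge1/3$. Its steps do not depend on $x$ or $y$, so that $\dU$ costs no
queries. By Theorem \ref{thmB} an index with $x_j\ne y_j$ is found with
probability at least $1/300$, and the read-out verifies this index. After
$400$ repetitions the probability exceeds $2/3$. Hence
\[
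 \mathsf{QS}^{\rm ind}_{\rm str}(f)=O(\mathsf Q(f)),
\]
which is the conjecture \eqref{conj}.

In fact, $\mathsf Q(f)$ can be replaced by the quantum distinguishing
complexity $\mathsf{QD}(f)=O(\mathsf Q(f))$ of \cite{BK}. This is the least
number of queries of an algorithm whose output states on $0$-inputs and on
$1$-inputs are at trace distance at least $1/6$. For such an algorithm
$|(A_1\psi,A_0\psi)|^2\le35/36$. Double the domain by setting
\[
 G(j,0)=G(j,1)=H(j,1)=x_j,\qquad H(j,0)=y_j .
\]
Run the algorithm forward on the first copy of the domain and backward on
the second copy, and test for the initial vector. This distinguisher has
depth $2\,\mathsf{QD}(f)$ and advantage at least $1/36$. Therefore
$\mathsf{QS}^{\rm ind}_{\rm str}(f)=O(\mathsf{QD}(f))$, which improves the
bound $O(\mathsf{QD}(f)^{3/2})$ in \cite{CMP}.

\subsection*{Example 2}
Consider a perfectly correct deterministic public-key encryption scheme,
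and let $e:X\to Y$ be the injective encryption map for a given public key.
The Fujisaki--Okamoto type key encapsulation with implicit rejection
(cf.\ \cite{HHK}) sends $e(x)$, for a uniform $x\in X$, and uses the value
of a random oracle at $x$ as the key. Decapsulation of $c=e(x)$ returns this
key. For $c\notin e(X)$ it returns the value of a secret random function at
$c$. (If a pseudorandom function is used instead, its distinguishing
advantage has to be added below.) An adversary receives the public key, a
ciphertext $c^*=e(x^*)$, and a string $K$. It may have any $c\ne c^*$
decapsulated, and it makes $d$ rounds of quantum queries to the random
oracle. Let $\eps_{\rm CCA}$ be the difference between its acceptance
probabilities when $K$ is the true key and when $K$ is independent and
uniform.

The oracles can be simulated in the usual way, cf.\ \cite{BDF}, \cite{SXY}.
Let $R:Y\to\{0,1\}^l$ and $K$ be independent and uniformly random. Let $R'$
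agree with $R$, except that $R'(c^*)=K$, and put
\[
 G=R\circ e,\qquad H=R'\circ e .
\]
Answer each decapsulation query $c\ne c^*$ by $R(c)$, and include these
answers in the steps of the adversary. Since $e$ is injective, the oracle
$H$ produces exactly the experiment with the true key, and $G$ produces the
experiment with an independent key. Moreover, $S\subset\{x^*\}$.

An algorithm which knows only the public key and $c^*$ can evaluate $G$,
$H$, and the steps. If it makes $q$ queries to $R$, then $R$ may be replaced
by a $2q$-wise independent function without any change in the output
distribution, see \cite{Z}. Theorem \ref{thmA} therefore gives an algorithm
which recovers $x^*$ from $c^*$ with a probability $p_{\rm OW}$ satisfying
\[
 \eps_{\rm CCA}\le L_d\,p_{\rm OW}.
\]
Apart from the choice of $s$ and the simulation of the oracles, this
algorithm runs the adversary once forward and once backward. For $d=2^{64}$
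the loss $L_d$ is less than $45$, and the loss in Remark \ref{elem} is less
than $62$, whereas the factor $\sqrt d$ in \cite{GLX} is $2^{32}$.

\end{document}
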